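# Genewise variances and t-tests without normality: four replications are necessary and sufficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Methods for estimating genewise variances and testing genes with few replications usually assume normal errors. We study the Neyman–Scott model in which each gene has its own mean and variance and the common error distribution is unknown. Four replications identify both the error distribution and the distribution of the variances. Three do not: an explicit model with equal variances has exactly the same residuals as one with unequal variances. With four replications, the null distribution of the $t$-statistic can be estimated with relative error tending to zero uniformly over all significance levels. Arbitrarily many tests can therefore be calibrated at a fixed sample size. We obtain the minimax rates for the error density and show that unknown variances do not slow them. For sub-Gaussian errors with a normal component, the rates are polynomial. The results cover all one-way designs.

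## 1. Introduction

An expression experiment measures thousands of genes a few times each. Genes are then selected by tests whose levels are of order $1/N$, where $N$ is the number of genes. Since a single gene says little about its own variance, information is pooled. Fan, Feng and Niu (2010) treated the variance as a smooth function of intensity and showed how to estimate it despite the $N$ unknown means. Their aim was to obtain more accurate and more powerful tests. Smyth (2004) treated the variances as a sample from a parametric distribution. Both approaches take the errors to be normal.

This assumption matters in two ways. First, widely scattered sample variances may reflect unequal variances or heavy tails, and the two explanations call for different amounts of pooling. Second, at a fixed sample size the ratio of the true tail of the $t$-statistic to Student's tail tends to a constant that depends on the error density [Bradley (1952), Hotelling (1961), Zholud (2014)]. The usual guarantees for non-normal data let the number $I$ of replications grow. Fan, Hall and Yao (2007) require $\log N=o(I^{1/3})$ for Student calibration and $\log N=o(I^{1/2})$ for the bootstrap; see also Liu and Shao (2014).

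We keep $I$ fixed. Let the replications be divided into $J$ treatment groups of sizes $I_1\ge\cdots\ge I_J$, with $I_2=0$ if $J=1$. Let $\mathcal V\subset\mathbb R^I$ consist of the vectors that are constant on each group. Our model is
$$
\mathbf Y_g=\boldsymbol\alpha_g+\sigma_g\boldsymbol\epsilon_g,\qquad \boldsymbol\alpha_g\in\mathcal V,\quad \sigma_g>0,\quad g=1,\ldots,N. \tag{1}
$$
The errors $\epsilon_{gi}$ are independent with an unknown distribution $F$, which is *standardized* to have mean 0 and variance 1. The means $\boldsymbol\alpha_g$ are unrestricted constants, so any proportion of genes may be differentially expressed. The $\sigma_g$ are unknown constants with empirical distribution $G_N$. There are $\nu=I-J\ge1$ residual degrees of freedom.

Recovering $F$ from many small samples is a problem of Kolmogorov [Petrov (1956)]. Prokhorov (1965) and Zinger and Kagan (1976) gave sufficient conditions for the law of the studentized residuals to determine $F$, and Zinger (1979) studied stability. Studentizing discards the size of the residuals, which we retain. For equal variances, identification is the subject of the lemma of Kotlarski (1967); see Li and Vuong (1998) and Evdokimov and White (2012). Latent volatilities in short panels were studied by Botosaru and Sasaki (2018) and Almuzara (2020). The closest work on testing is Ignatiadis and Ma (2025). They use the one-sample form of (1) with symmetric $F$ and nonparametric priors, and they measure calibration by absolute error. Multiple testing at level $1/N$ requires small relative error.

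Call a design *adequate* if
$$
I_1\ge3\qquad\text{and}\qquad \nu\ge3 . \tag{2}
$$
One group of four is adequate, and so are two groups of sizes three and two. We show that (2) is exactly the condition for identifying $F$. Under it, we estimate $F$ at the optimal rate and calibrate the $t$-test at all levels, without symmetry of the errors or sparsity of the effects. The sufficiency half of the identification theorem uses Kotlarski's argument twice, once on a logarithmic scale, and we claim no novelty for that device. Our main contributions are the failure with three replications, the rates and the calibration.

Section 2 treats identification and estimation. Section 3 applies the results to gene selection, and Section 4 summarizes them. Proofs are in the Appendix.

## 2. Nonparametric estimation of the error and variance distributions

### 2.1. Identification

Since the means are arbitrary, only the residuals carry usable information; Lemma 1 in the Appendix makes this precise. Let $\Pi$ be the projection onto $\mathcal V^\perp$. The *residual law* of a pair $(F,G)$ is the law of $\sigma\Pi\boldsymbol\epsilon$, where $\sigma\sim G$ is independent of $\boldsymbol\epsilon$. The empirical distribution of the $\Pi\mathbf Y_g$ is unbiased for the residual law of $(F,G_N)$.

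Call $F$ *regular* if its characteristic function has no real zero, or if $F$ has moments of all orders and is determined by them.

**Theorem 1.** *Let $F,\tilde F$ be standardized and let $G,\tilde G$ be any distributions on $(0,\infty)$. Suppose that $(F,G)$ and $(\tilde F,\tilde G)$ have the same residual law.*

*(a) If $I_1\ge4$ or $I_2\ge2$, then $\tilde G=G$.*

*(b) If the design is adequate and $F$ is regular, then also $\tilde F=F$.*

*Each conclusion fails for every design that violates its condition, even when $F$ and $\tilde F$ have continuous densities and everywhere finite moment generating functions.*

### 2.2. Three replications

With equal variances, three replications determine a regular $F$. With unequal variances they still give a bivariate law from which to find two univariate ones, so identification might be expected. The following construction rules it out.

For $\lambda>0$, let $\xi$ have characteristic function
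$$
\phi_\lambda(t)=\exp\Big\{\lambda\int_0^t\frac{\cos s-1}{s}\,ds\Big\}. \tag{3}
$$
This is a symmetrized Dickman distribution, with Lévy measure $\lambda\,dx/(2|x|)$ on $[-1,1]$. Put $\xi^*=\xi+R$, where $R=\pm1/2$ is an independent fair sign. Let $V$ be independent of these variables, with density $4\lambda v^{4\lambda-1}$ on $(0,1)$.

**Theorem 2.** *(a) For independent triples from the laws of $\xi$ and $\xi^*$,*
$$
(\xi_i-\bar\xi)_{i=1}^3\ \overset{D}{=}\ V\,(\xi_i^*-\bar\xi^*)_{i=1}^3 . \tag{4}
$$
*(b) Let $T$ be the one-sample $t$-statistic with $I=2$ or $3$. For all but countably many $\lambda$, the probability $P(T>2)$ is different under the two error laws.*

The left side of (4) describes genes with one common variance, and the right side describes genes with unequal variances. Thus three replications cannot establish the premise of replacing the $t$-test by a $z$-test.

Both error laws have everywhere finite moment generating functions. Since $\phi_\lambda(t)=O(|t|^{-\lambda})$, their densities are as smooth as desired when $\lambda$ is large. After standardization, both tend to the normal law as $\lambda\to\infty$. The proof combines the classical fixed-point equation for Dickman laws [Vervaat (1979)] with a trigonometric identity special to triples.

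### 2.3. A moment estimator

Suppose that the design is adequate. Let replications $1,2,3$ belong to the first group, and let $k,l\notin\{1,2\}$ be two replications from a common group. Suppressing $g$, put
$$
D=Y_1-Y_2,\qquad D'=Y_k-Y_l,\qquad D''=Y_1-Y_3 .
$$
Write
$$
\mu_j=\int\sigma^j\,dG,\qquad m_j=\mathrm E|\epsilon_1-\epsilon_2|^j,\qquad n_j=\mathrm E\{(\epsilon_1-\epsilon_2)^{j-1}\epsilon_1\}.
$$
For $j\ge1$ we have
$$
\begin{aligned}
a_j&:=\mathrm E|D|^j=\mu_jm_j,\\
b_j&:=\mathrm E\{|D|^{j-1}|D'|\}=\mu_jm_{j-1}m_1,\\
e_j&:=\mathrm E\{D^{j-1}D''\}=\mu_jn_j .
\end{aligned} \tag{5}
$$
As $m_2=2$, these equations separate the variances from the errors:
$$
m_1^2=\frac{2b_2}{a_2},\qquad \mu_1=\frac{a_1}{m_1},\qquad \mu_j=\frac{\mu_{j-1}b_j}{m_1a_{j-1}}\quad(j\ge2). \tag{6}
$$

Fix $\beta>0$ and $L>1$. We consider three classes of standardized densities $f$, with characteristic functions $\phi$. Here $\|\cdot\|_{C^\beta}$ is the Hölder norm.

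| Class | Tail condition | Smoothness condition | Rate $r_N$ |
|---|---|---|---|
| $\mathcal F_1$ | $\mathrm E\exp(\lvert\epsilon\rvert/L)\le2$ | $\lVert f\rVert_{C^\beta}\le L$ | $(\log\log N)^{-\beta}$ |
| $\mathcal F_2$ | $\mathrm E\exp(\epsilon^2/L^2)\le2$ | $\lVert f\rVert_{C^\beta}\le L$ | $(\log N)^{-\beta/2}$ |
| $\mathcal F_3$ | $\mathrm E\exp(\epsilon^2/L^2)\le2$ | $\lvert\phi(t)\rvert\le Le^{-t^2/L}$ | $N^{-\kappa}$ |

The exponent $\kappa>0$ depends only on $L$. For suitable $L$, the class $\mathcal F_3$ contains any given sub-Gaussian law with a normal component, such as a finite normal mixture. No class restricts the zeros of $\phi$.

Let $\mathcal G_L$ be the set of distributions on $(0,L]$ with mean at least $1/L$. Put $p=1$ for $\mathcal F_1$ and $p=2$ otherwise. Let $w_j=B^j(j!)^{1/p}$. Take $B=B(L)$ so large that, for every gene, each of the three variables in (5) has $L_2$ norm at most $2^{-j}w_j$.

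Let $\hat a_j,\hat b_j,\hat e_j$ be the averages of these variables over the genes. Our estimator $(\hat f,\hat G)$ minimizes, to within $N^{-1/2}$,
$$
\sup_{j\ge1}\ \max\{|a_j-\hat a_j|,\ |b_j-\hat b_j|,\ |e_j-\hat e_j|\}/w_j \tag{7}
$$
over the chosen class $\mathcal F_k$ and over $\mathcal G_L$.

### 2.4. Asymptotic properties

Below, $c$ and $C$ are positive constants depending only on the design and the classes. We write $W_1$ for the Wasserstein distance.

**Theorem 3.** *Let the design be adequate and let $k\in\{1,2,3\}$. For large $N$, uniformly over $f\in\mathcal F_k$, $G_N\in\mathcal G_L$ and all means,*
$$
\mathrm E\|\hat f-f\|_\infty\le Cr_N,\qquad \mathrm E\,W_1(\hat G,G_N)\le C\,\frac{\log\log N}{\log N}.
$$
*Each fixed moment of $f$ and of $G_N$ is estimated with expected error $O(N^{-1/2})$.*

Let $R_N(\mathcal F)$ be the minimax value of $\mathrm E\|\hat f-f\|_\infty$ over $f\in\mathcal F$, $G_N\in\mathcal G_L$ and all means. The estimator may be any function of the full data.

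**Theorem 4.** *Let $L\ge L_0(\beta)$ and let $N$ be large.*

*(a) For $k=1,2$, we have $R_N(\mathcal F_k)\ge cr_N$, even if it is known that every $\sigma_g=1$.*

*(b) If the design is not adequate, then $R_N(\mathcal F_1)\ge c$.*

*(c) For one group of three, the minimax expected error for $\mathrm E\epsilon^4$ over $\mathcal F_3$ and $\mathcal G_L$ is at least $c(\log N)^{-2}$.*

By (a), the first two rates in the table are minimax. They are slow because the means are unknown, and the $N$ unknown variances cost only a constant factor. By (c), the fourth replication matters even in the smoothest class, where it changes the rate for the kurtosis from logarithmic to $N^{-1/2}$.

## 3. Application to gene selection

Fix a unit vector $\mathbf u\in\mathcal V$ and consider the hypotheses $\mathbf u^T\boldsymbol\alpha_g=0$. The statistic
$$
T_g=\sqrt\nu\,\mathbf u^T\mathbf Y_g\big/|\Pi\mathbf Y_g|
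$$
includes the one-sample and pooled two-sample $t$-statistics. Its null tail $Q_f(t)=P(T_g>t)$ depends only on $f$. We measure the error of calibration by
$$
\Delta_N=\sup_{t\in\mathbb R}\Big|\frac{Q_{\hat f}(t)}{Q_f(t)}-1\Big| .
$$

Consistency needs neither light tails nor bounded variances. Let $\mathcal F$ and $\mathcal G$ be classes satisfying the regularity conditions in the Appendix, which allow polynomial tails. Let $\hat\psi$ be the empirical characteristic function of the residuals, and let $\psi_{f,G}$ be the characteristic function of the residual law. For these classes, let $(\hat f,\hat G)$ minimize
$$
\int_{\mathbb R^I}|\hat\psi(\mathbf t)-\psi_{f,G}(\mathbf t)|^2e^{-|\mathbf t|^2}\,d\mathbf t \tag{8}
$$
over $\mathcal F\times\mathcal G$.

**Theorem 5.** *(a) Suppose that the design is adequate and the regularity conditions hold. Then the estimator (8) has $\Delta_N\to0$ in probability, uniformly over the classes and all means. Its fitted law of $\sigma\boldsymbol\epsilon$ is also uniformly consistent in total variation for the law under $(f,G_N)$.*

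*(b) In the setting of Theorem 3, the estimator (7) satisfies*
$$
\mathrm E\Delta_N\le Cr_N\log^{I+1}(1/r_N).
$$

*(c) For one group with $I\le3$, there are classes satisfying the regularity conditions over which no estimator of $Q_f(2)$ is uniformly consistent.*

On the event $\Delta_N\le\delta<1$, every fitted $p$-value $Q_{\hat f}(T_g)$ lies within a factor $1\pm\delta$ of the exact one. The Bonferroni and Holm procedures at level $q$ therefore have familywise error at most
$$
q/(1-\delta)+P(\Delta_N>\delta).
$$
The same bound holds for the false discovery rate of the Benjamini–Hochberg procedure if $\hat f$ is computed from held-out genes. Applying the theorem to $\pm\mathbf u$ covers two-sided tests.

The second assertion in (a) applies to tests that pool variances, such as $z$-tests and moderated $t$-tests. Consider any rejection region based on $\mathbf u^T\mathbf Y_g$ and the residuals. Its expected number of false rejections is at most $N$ times its probability under the law of $\sigma\boldsymbol\epsilon$. That probability is consistently estimated, in absolute error.

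**Remark 1.** The proofs of Theorems 3 and 5(a), (b) use independence between genes only to bound the variances of averages. If the genes have a dependency graph of maximal degree $d_N=o(N)$, these results hold with $N/(d_N+1)$ in place of $N$.

## 4. Summary

When genes share the shape of their error distribution, a large number of genes can replace the normality assumption. Four replications, or groups of three and two, suffice to separate unequal variances from heavy tails and to calibrate the $t$-test at every level. A single group of three suffices for neither task.

The results require a common shape across genes and a constant variance within each gene. We have not determined the best exponent $\kappa$. Nor have we shown that the bounds for $\Delta_N$ and $W_1$ are sharp. The estimators use the constants of the classes, and their computation and finite-sample behavior remain to be studied.

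## Appendix

Put $\|f\|_*=\sup_x(1+|x|)^{I+1}|f(x)|$. The regularity conditions for Theorem 5 are as follows.

1. $f$ belongs to a set $\mathcal F$ of continuous, standardized, regular densities that is compact under $\|\cdot\|_*$.
2. $G_N$ belongs to a weakly compact set $\mathcal G$ of distributions on $(0,\infty)$, for example $\{G:\int|\log\sigma|\,dG\le L\}$.

A Hölder density that takes the value $h$ at $x$ exceeds $h/2$ on an interval of length $ch^{1/(\beta\wedge1)}$ around $x$. Hence
$$
f(x)\le C\,P(|\epsilon|\ge|x|-1)^{c}. \tag{9}
$$
In particular, the members of $\mathcal F_1,\mathcal F_2,\mathcal F_3$ are bounded by $Ce^{-c|x|}$, and these classes are relatively compact under $\|\cdot\|_*$.

**Lemma 1.** *Suppose that the residual laws of two pairs $(F,G)$ are at total variation distance $\delta$. Under each pair, draw the $\sigma_g$ independently from $G$, and draw all group means independently and uniformly from $[-A,A]$. As $A\to\infty$, the total variation distance between the two laws of the full data has upper limit at most $N\delta$.*

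**Proof.** The data of a gene consist of its residuals and its group averages. Given $\sigma\boldsymbol\epsilon$, each average is uniform on a translate of $[-A,A]$. By dominated convergence, the joint law is within $o(1)$ of the product of the residual law and the uniform law on $[-A,A]^J$. Sum over the genes. □

**Proof of Theorem 1.** Consider a function that is continuous on the strip $0\le\operatorname{Re}z\le2$ and analytic in its interior. If it vanishes on a segment of the imaginary axis, then it vanishes identically, by Schwarz reflection. We use this fact three times.

(a) There are two disjoint within-group pairs, with differences $D$ and $D'$. The number $\theta=P(D\ne0)>0$ is common to the two models. Put
$$
m(z)=\mathrm E\{|\epsilon_1-\epsilon_2|^z\mid\epsilon_1\ne\epsilon_2\},\qquad \gamma(s)=\int\sigma^{is}\,dG .
$$
Computing $\mathrm E\{|D|^{is}|D'|^{it}\mid DD'\neq0\}$ under both models gives
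$$
\gamma(s+t)m(is)m(it)=\tilde\gamma(s+t)\tilde m(is)\tilde m(it).
$$
Near zero, the continuous function $\rho(s)=\tilde m(is)/m(is)$ thus satisfies $\rho(s)\rho(t)=\rho(s+t)$ and $\rho(-s)=\overline{\rho(s)}$. So $\rho(s)=e^{ibs}$ for some real $b$, and $\tilde m(z)=e^{bz}m(z)$ throughout the strip. Since $m(2)=\tilde m(2)=2/\theta$, we get $b=0$. The function $m(is)$ is nonzero on a dense set, so $\gamma=\tilde\gamma$ and $G=\tilde G$.

(b) An adequate design satisfies the condition in (a). Let $\mathbf U=(\epsilon_1-\epsilon_3,\epsilon_2-\epsilon_3)$. For bounded $h$, put
$$
m_h(z)=\mathrm E\{|\mathbf U|^zh(\mathbf U/|\mathbf U|);\ \mathbf U\ne0\}.
$$
The residual law determines $\gamma(s)m_h(is)$. Hence $m_h=\tilde m_h$ on a segment around zero, and therefore on the strip. Thus $\mathbf U$ has the same law in both models, which means that
$$
\phi(s)\phi(t)\phi(-s-t)=\tilde\phi(s)\tilde\phi(t)\tilde\phi(-s-t).
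$$
On the largest interval around zero where $\phi\ne0$, the ratio $\tilde\phi/\phi$ has modulus one and is multiplicative. It equals one because both means vanish. If $\phi$ has no zero, the proof is complete. Otherwise $F$ is determined by its moments, and $\tilde F$ has the same moments because $\tilde\phi=\phi$ near zero.

Suppose that the condition in (a) fails. Then only one group has more than one member, and it has at most three. Theorem 2(a) gives, after standardization, a counterexample to both conclusions. If instead $I_1\le2$, the residuals are functions of disjoint differences. A skewed $F$ and its reflection then have the same residual law. These cases cover every inadequate design. □

**Proof of Theorem 2.** (a) Fix $t_1+t_2+t_3=0$, and put
$$
\Phi(v)=\prod_i\phi_\lambda(vt_i),\qquad \Phi^*(v)=\Phi(v)\prod_i\cos(vt_i/2).
$$
We must show that $\Phi(1)=\mathrm E\Phi^*(V)$. Because the $t_i$ sum to zero,
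$$
4\prod_i\cos(vt_i/2)=1+\sum_i\cos(vt_i).
$$
By (3),
$$
v\Phi'(v)=\lambda\sum_i\{\cos(vt_i)-1\}\Phi(v)=4\lambda\{\Phi^*(v)-\Phi(v)\}.
$$
Thus $\{v^{4\lambda}\Phi(v)\}'=4\lambda v^{4\lambda-1}\Phi^*(v)$. Integrating over $(0,1)$ proves (4).

(b) Let $\Gamma,\Gamma'$ be independent gamma variables of shape $\lambda/2$. Their difference has Lévy measure $\lambda e^{-|x|}dx/(2|x|)$. This differs from the Lévy measure of $\xi$ by $\lambda$ times a fixed finite signed measure. Hence
$$
\mathcal L(\xi)=\mathcal L(\Gamma-\Gamma')*\exp_*(\lambda\zeta),
$$
where $\zeta$ is a fixed finite signed measure of total mass zero and $\exp_*$ is the convolution exponential. Both factors extend analytically, in total variation norm, to $\operatorname{Re}\lambda>0$. Therefore
$$
d(\lambda)=P_{\xi^*}(T>2)-P_\xi(T>2)
$$
is analytic on $(0,\infty)$.

Let $\lambda\to0$. Then $\exp_*(\lambda\zeta)$ tends to the point mass at zero in total variation. The $2I$ gamma variables, divided by their sum, converge in law to a random vertex of the simplex. Since $T$ is scale invariant, $|T|\to1$ in probability under $\xi$.

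Under $\xi^*$, the sample converges in law to $(R_1,\ldots,R_I)$. If all signs are positive, then $T\to+\infty$. Otherwise its limit is at most $1/2$. Thus $d(\lambda)\to2^{-I}$, and the zeros of $d$ are isolated. □

The next lemma is the main step toward the rates. The recursion (6) becomes unstable when $a_j$ is small. We stop it at the first such index and show that all later moments are negligible.

**Lemma 2.** *Suppose that two pairs in $\mathcal F_k\times\mathcal G_L$ have moment sequences within $\eta\le1$ of each other in the distance (7). Then, for all real $t$,*
$$
|\phi(t)-\tilde\phi(t)|\le
\begin{cases}
C\eta^{\exp(-C|t|)/8},&p=1,\\
C\eta^{1/16}e^{Ct^2},&p=2.
\end{cases}
$$

**Proof.** We may assume that $\eta$ is small. In both models,
$$
L^{-j}\le\mu_j\le L^j,\qquad \mu_j/\mu_{j-1}\ge1/L,\qquad m_j+|n_j|\le C^jw_j .
$$
Also $m_1\ge c$, by Hölder's inequality, since $m_2=2$ and $m_4\le C$.

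Let $K$ be the first index with $a_K<\eta^{1/2}w_K$. As $a_j\le2^{-j}w_j$, we have $3\le K\le C\log(1/\eta)$. For $j<K$, the ratio $\tilde a_j/a_j$ is $1+O(\eta^{1/2})$. For $2\le j\le K$,
$$
b_j=a_{j-1}m_1\mu_j/\mu_{j-1}\ge c\eta^{1/2}w_j/j,
$$
so $\tilde b_j/b_j=1+O(K\eta^{1/2})$. The recursion (6) now gives
$$
|\tilde\mu_j/\mu_j-1|\le CK^2\eta^{1/2}\le C\eta^{1/3},\qquad j\le K. \tag{10}
$$
By (5), it follows that $|m_j-\tilde m_j|+|n_j-\tilde n_j|\le C^jw_j\eta^{1/3}$ for $j\le K$.

Now let $j>K$. In both models $m_K\le2L^K\eta^{1/2}w_K$. The Cauchy–Schwarz inequality and the bound $K!(2j-K)!\le4^j(j!)^2$ yield
$$
m_j^2\le m_Km_{2j-K}\le C^j\eta^{1/2}w_j^2,\qquad n_j^2\le m_{2j-2}\le C^j\eta^{1/4}w_j^2 .
$$
Combining the two ranges, we obtain for all $j$
$$
|m_j-\tilde m_j|+|n_j-\tilde n_j|\le C^j(j!)^{1/p}\eta^{1/8}. \tag{11}
$$

Let $M(z)=\mathrm Ee^{z\epsilon}$. Take $x$ real, with $|x|\le r$ for a small constant $r$ if $p=1$. Then
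$$
M(x)M(-x)=\sum_{j\text{ even}}\frac{m_jx^j}{j!},\qquad M'(x)M(-x)=\sum_{j\ge0}\frac{n_{j+1}x^j}{j!}.
$$
Each series is bounded by $Ce^{Cx^2}$. By (11), each differs between the two models by at most $C\eta^{1/8}e^{Cx^2}$. The first series is at least one, and the second divided by the first is $(\log M)'$. Integrating from zero gives
$$
|M(x)-\tilde M(x)|\le C\eta^{1/8}e^{Cx^2}.
$$

It remains to pass to the imaginary axis. Let $t>0$. If $p=2$, put $H(z)=\{M(z)-\tilde M(z)\}e^{-C_1z^2}$ with $C_1$ large. Then $|H|\le C\eta^{1/8}$ on the real axis, and $|H(x+iy)|\le Ce^{C_1y^2}$ everywhere. The three-lines theorem on $0\le y\le2t$ gives the claim at $z=it$.

If $p=1$, then $|M-\tilde M|\le C_2$ on the half-strip $|x|\le r$, $y\ge0$, and $|M-\tilde M|\le C_2\eta^{1/8}$ on its base. The function
$$
\log\frac{|M-\tilde M|}{C_2}-\frac{\log\eta}{8}\cos\Big(\frac{\pi x}{2r}\Big)e^{-\pi y/(2r)}
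$$
is subharmonic, bounded above and nonpositive on the boundary. It is therefore nonpositive at $z=it$. □

**Proof of Theorem 3.** At the true pair $(f,G_N)$, the criterion (7) has mean square at most $3N^{-1}\sum_{j\ge1}4^{-j}=N^{-1}$. The distance $\hat\eta$ between the true and fitted sequences thus satisfies $\mathrm E\hat\eta^2\le9/N$. Outside an event of probability at most $9N^{-1/2}$, Lemma 2 applies with $\eta=N^{-1/4}$. All losses are bounded, so this event is negligible.

Convolve $f$ and $\hat f$ with a kernel of bandwidth $1/\omega$. Choose a kernel whose Fourier transform is smooth, supported in $[-1,1]$ and equal to one near zero. For $\mathcal F_1$ and $\mathcal F_2$, this gives
$$
\|\hat f-f\|_\infty\le C\omega^{-\beta}+C\omega\sup_{|t|\le\omega}|\hat\phi(t)-\phi(t)| .
$$
Take $\omega=c\log\log N$ and $\omega=c\sqrt{\log N}$, respectively. For small $c$, Lemma 2 makes the second term negligible. For $\mathcal F_3$, Fourier inversion replaces the first term by $Ce^{-\omega^2/(2L)}$. The choice $\omega=c\sqrt{\log N}$ then gives $CN^{-\kappa}$.

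Let $s=\lfloor c\log N/\log\log N\rfloor$ with $c$ small. Since $a_j\ge C^{-j}$, we have $s<K$, and (10) applies for $j\le s$. By Jackson's theorem, a 1-Lipschitz function on $[0,L]$ that vanishes at zero is within $C/s$ of a polynomial of degree $s$. This polynomial is bounded on $[0,L]$, so its coefficients are at most $C^s$. Hence $W_1(\hat G,G_N)\le C/s+C^s\eta^{1/3}$, as required.

Finally, $n_j$ equals $\mathrm E\epsilon^j$ plus a polynomial in lower moments. By (5) and (6), each fixed moment of $F$ or $G$ is a Lipschitz function, on the class, of finitely many $a_j,b_j,e_j$. Its error is thus $O(\hat\eta)$. □

**Proof of Theorem 4.** In each part we give two pairs whose residual laws are within $o(1/N)$ in total variation. In each case $G_N\in\mathcal G_L$ with probability tending to one. By Lemma 1 and Le Cam's two-point argument, the risk is at least a constant times the distance between the two targets.

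(a) For $\mathcal F_2$, let $f_0$ be the standard normal density. For $\mathcal F_1$, let $h$ have Fourier transform $e^{-\cosh t}$, and let $f_0$ be $h^2$ after normalization and standardization. Shifting the contour to $\operatorname{Im}t=\pm1$ shows that $|h(x)|\le Ce^{-|x|}$. The inequality
$$
\cosh s+\cosh(t-s)\ge\cosh(t/2)+\cosh(s-t/2)
$$
shows that the characteristic function of $f_0$ satisfies $|\phi_0(t)|\le Ce^{-\cosh(ct)}$.

In both cases $f_0$ is an even Schwartz function. Taking $\omega=C\sqrt{\log N}$ for $\mathcal F_2$ and $\omega=C\log\log N$ for $\mathcal F_1$, we get
$$
\sup_{|t|\ge\omega/I}|\phi_0(t)|\le N^{-4}.
$$

Put $\delta=\omega^{-\beta}$ and $f_\pm(x)=f_0(x)(1\pm\delta\sin\omega x)$. In a group of size $n\ge2$, the differences from the first error have density
$$
q_\pm(\mathbf y)=\int\prod_{i=1}^nf_\pm(x+y_i)\,dx,\qquad y_1=0.
$$
Only products of an odd number of sines survive in $q_+-q_-$. This difference is therefore a bounded linear combination of values of the Fourier transform of $\prod_if_0(\cdot+y_i)$ at odd multiples of $\omega$.

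That transform is a convolution of $n$ functions of modulus $|\phi_0|$. At such a frequency, at least one of their arguments has absolute value at least $\omega/n$. Hence $|q_+-q_-|\le CN^{-4}$. Also $q_\pm(\mathbf y)\le Ce^{-c|\mathbf y|}$. Taking the geometric mean of the two bounds gives $\int|q_+-q_-|\le CN^{-2}$. Different groups are independent, so the residual laws are within $CN^{-2}$.

The densities $f_\pm$ have second moment one and opposite means of size $O(\delta\omega^{-2})$. Standardizing them rescales both residual laws equally and changes the densities by $o(\delta)$. The standardized densities belong to the class when $L$ is large. They are at distance at least $c\delta\asymp r_N$.

(b) Use the counterexamples from the proof of Theorem 1. Take $\lambda>\beta+2$ in the first, and a skewed finite normal mixture in the second.

(c) We modify the example of Theorem 2 by an exponentially small amount. Let $\lambda$ be large, and let $f$ be the density of either $\xi/\sqrt\lambda$ or $\xi^*/\sqrt\lambda$. Constants in this paragraph and the next two are absolute. By (3),
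$$
|\phi(t)|\le(1+t^2/\lambda)^{-c\lambda},\qquad M(x)\le e^{Cx^2}\quad(|x|\le\sqrt\lambda).
$$
Thus $f$ is uniformly Lipschitz, and its tail probabilities are at most $2e^{-c(x^2\wedge\lambda)}$. By (9), $f(x)\le Ce^{-c(x^2\wedge\lambda)}$.

Let $\chi$ be the indicator of $[-\sqrt\lambda,\sqrt\lambda]$ convolved with the standard normal density. Let $h$ have Fourier transform $\chi\phi$, and put $\delta=\|h-f\|_\infty\le Ce^{-c\lambda}$. The even function $f^\circ=\chi(h+\delta)$ satisfies $\chi f\le f^\circ\le\chi(f+2\delta)$. Hence
$$
0\le f^\circ(x)\le Ce^{-cx^2},\qquad \|f^\circ-f\|_1\le Ce^{-c\lambda}.
$$

The Fourier transform of $f^\circ$ is also bounded by $Ce^{-ct^2}$. For $|t|\le2\sqrt\lambda$, this follows from the $L_1$ bound. For larger $t$, use the convolution formula. The transform of $\chi$ is bounded by $2\sqrt\lambda e^{-t^2/2}$, and $|\chi\phi|\le Ce^{-ct^2}$. The factor $\sqrt\lambda\le|t|$ is absorbed by decreasing $c$.

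After normalization and standardization, both modified densities therefore lie in $\mathcal F_3$. With the scales of (4) rescaled accordingly, their residual laws are within $Ce^{-c\lambda}$. The modification changes the first four moments by at most $Ce^{-c\lambda}$, because the eighth moments are bounded.

The second and fourth cumulants are $(\lambda/2,\ \lambda/4)$ for $\xi$ and $(\lambda/2+1/4,\ \lambda/4-1/8)$ for $\xi^*$. The two kurtoses thus differ by
$$
\frac{6\lambda+1}{\lambda(2\lambda+1)^2}\ge c\lambda^{-2}.
$$
Taking $\lambda=C\log N$ completes the proof. □

The last lemma is a uniform form of the tail calculation of Bradley (1952) and Zholud (2014).

**Lemma 3.** *Let $I\ge4$. On any set of continuous standardized densities that is relatively compact under $\|\cdot\|_*$,*
$$
\sup_t|Q_{\tilde f}(t)/Q_f(t)-1|\le C\|\tilde f-f\|_* .
$$

**Proof.** The two joint densities of $\boldsymbol\epsilon$ differ at $\mathbf y$ by at most $C\|\tilde f-f\|_*(1+|\mathbf y|)^{-I-1}$. Write $\mathbf y=\mathbf x+\mathbf w$ with $\mathbf x\in\mathcal V$ and $\mathbf w\in\mathcal V^\perp$. For $t\ge1$, the event $T>t$ implies $|\mathbf w|<\sqrt\nu|\mathbf x|/t$. Therefore
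$$
|Q_{\tilde f}(t)-Q_f(t)|\le C\|\tilde f-f\|_*\,t^{-\nu}\int_{\mathcal V}\frac{|\mathbf x|^\nu\,d\mathbf x}{(1+|\mathbf x|)^{I+1}} .
$$
The integral is finite because $\dim\mathcal V+\nu=I$. For $t<1$, the difference is at most $C\|\tilde f-f\|_*$. Since $Q_f$ is decreasing, it remains to show that $Q_f(t)\ge ct^{-\nu}$ for $t\ge1$.

The third absolute moments are uniformly bounded, so $\mathrm E\epsilon_+=\mathrm E\epsilon_-\ge c$. Hence there are points $x_\pm$ with $c\le\pm x_\pm\le C$ and $f(x_\pm)\ge c$. Define $\mathbf x^0\in\mathcal V$ by $x^0_i=x_+$ if $u_i\ge0$, and $x_i^0=x_-$ otherwise. Then $\mathbf u^T\mathbf x^0\ge c$.

By equicontinuity, the joint density is bounded below on a ball of fixed radius around $\mathbf x^0$. For small $c'$, the set $\{|\mathbf x-\mathbf x^0|<c',\ |\mathbf w|<c'/t\}$ lies both in this ball and in $\{T>t\}$. Its volume is a constant times $t^{-\nu}$. □

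**Proof of Theorem 5.** (a) The map $(f,G)\mapsto\psi_{f,G}$ is continuous from the compact set $\mathcal F\times\mathcal G$ into the weighted $L_2$ space of (8). It is injective by Theorem 1, so its inverse is uniformly continuous. At the true pair, (8) has expectation at most $C/N$. Hence $(\hat f,\hat G)$ is uniformly consistent, and Lemma 3 gives $\Delta_N\to0$ in probability.

The density of $\sigma\boldsymbol\epsilon$ is a bounded continuous function of $(f,\sigma)$ with values in $L_1$. Its mixture over $G$ is therefore continuous on $\mathcal F\times\mathcal G$, and hence uniformly continuous. This proves the second assertion.

(b) On the event $\hat\eta\le N^{-1/4}$, the proof of Theorem 3 and (9) give
$$
|\hat f(x)-f(x)|\le C\min(r_N,e^{-c|x|}).
$$
Thus $\|\hat f-f\|_*\le Cr_N\log^{I+1}(1/r_N)$. Off this event the norm is bounded. Apply Lemma 3.

(c) Choose $\lambda>2$ outside the exceptional set of Theorem 2(b). Let $\mathcal F$ consist of the two standardized densities, and let $\mathcal G=\{G:\int|\log\sigma|\,dG\le L\}$ with $L$ large. By (9), the regularity conditions hold. Under either model, $G_N\in\mathcal G$ with probability tending to one. The two residual laws are equal, while the two values of $Q_f(2)$ differ. Lemma 1 completes the proof. □
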